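\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\KA}{\mathbf{KA}}
\newcommand{\KL}{\mathbf{KA}^{\mathrm{loc}}}
\newcommand{\Db}{\mathbf{D}^{b}}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathscr K}
\newcommand{\cR}{\mathscr R}
\newcommand{\cS}{\mathscr S}
\DeclareMathOperator{\ocone}{\overline{cone}}
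\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Griff}{Griff}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Hermitian structures on derived categories: the structure group, the holonomy and the non-algebraic case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burgos Gil, Freixas i Montplet and Li\c tcanu proved that the hermitian structures on an object of the derived category of a smooth complex variety $X$ form a torsor under a group $\KA(X)$, and that these torsors carry a flat connection. We first compute $\KA(X)$: it is the direct sum of $K_1(X)/U(1)\cdot K_0(X)$ and a free abelian group. We then show that, for projective $X$, the holonomy is governed by algebraic equivalence of cycles, while Bott-Chern classes only see homological equivalence. Finally we prove that the theorem is false for complex manifolds if the group $\KA$ is kept, and that it holds on every complex manifold, together with cones and Bott-Chern classes, for a local version of this group.
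\end{abstract}

\section{Introduction}

The characteristic forms of hermitian vector bundles are not additive in exact sequences. The defect is measured by the secondary classes of Bott and Chern \cite{BC}, which became a basic tool of Arakelov geometry through the work of Deligne \cite{De} and of Gillet and Soul\'e \cite{GS}. The direct image of a vector bundle is in general only a complex, so one also needs metrics on the objects of the bounded derived category of coherent sheaves $\Db(X)$.

For a smooth algebraic variety $X$ over $\CC$, such a notion was introduced by Burgos Gil, Freixas i Montplet and Li\c tcanu \cite{BFL}. They define a group $\KA(X)$ that is universal for additive secondary classes of acyclic hermitian complexes. Their structure theorem \cite[Thm.~3.13]{BFL} says that the hermitian structures on an object form a $\KA(X)$-torsor, and that each isomorphism $f$ induces a parallel transport $\mathfrak t_f$, compatibly with composition. They compute $\KA(X)$ when $X$ is a point, and they construct a map $K_1(X)\to\KA(X)$ in general. They assume $X$ algebraic because, by an example of Voisin \cite{Vo}, coherent analytic sheaves need not have locally free resolutions.

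In the applications \cite{BFL2,BFL3}, and in the proposal of \cite{Mc} on canonical metrics, $\KA(X)$ is handled through its Bott-Chern classes. We know of no computation of it in positive dimension. On compact complex manifolds, Block's superconnections \cite{Bl} have provided metrics and characteristic forms for coherent sheaves \cite{Qi,BSW,BR}, and recently a Hermitian-Yang-Mills theory \cite{KSY}. There the metric is attached to a chosen superconnection.

Our first aim is to compute the structure group. Let $\Irr(X)$ be the set of isometry classes of orthogonally indecomposable hermitian bundles. We obtain an exact sequence
\[
0\to K_1(X)/U(1)\cdot K_0(X)\to \KA(X)\to \ZZ[\Irr(X)]\to K_0(X)\to 0
\]
(Theorem \ref{thm:structure}). For a projective curve of any genus, $\KA(X)$ turns out to be the sum of $\RR^2$ and a free group. For a projective surface, its torsion is isomorphic to the Brauer group (Corollary \ref{cor:low}).

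Our second aim is to find the holonomy of the connection. An automorphism is \emph{tight} if its parallel transport is trivial, and Corollary \ref{cor:tight} gives a necessary and sufficient condition for this. When $X$ is projective, all homotheties of an object are tight exactly when its Chern character is algebraically equivalent to zero, with rational coefficients. Moreover, Bott-Chern classes detect tight automorphisms if and only if the Griffiths groups of $X$ are torsion (Theorem \ref{thm:holonomy} and Corollary \ref{cor:griffiths}).

Our last aim is to remove the algebraicity hypothesis. The group $\KA(X)$ makes sense for a complex manifold, and one would like the structure theorem to hold verbatim. It does not. It fails on a domain in $\CC^3$ (Theorem \ref{thm:shell}), and it cannot hold functorially on compact K\"ahler threefolds (Theorem \ref{thm:torus}). We therefore introduce a local version $\KL(X)$ of the group. With it we prove the structure theorem on every complex manifold, compact or not, and we construct hermitian cones, inverse images and Bott-Chern classes (Theorems \ref{thm:local} and \ref{thm:BC}). On an algebraic variety, the new torsors are obtained from those of \cite{BFL} along a homomorphism $\KA(X)\to\KL(X^{\mathrm{an}})$ that preserves Bott-Chern classes. We do not claim that this homomorphism is injective.

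The sections are organized as follows. Section \ref{sec:KA} contains the computation of $\KA(X)$. The idea of treating metrics and secondary classes through virtual objects is due to Deligne \cite[\S\S4--5]{De}, and our exact sequence is modelled on the one for arithmetic $K_0$ in \cite{GS}. Section \ref{sec:hol} deals with the holonomy, and Section \ref{sec:no} with the two counterexamples. In Section \ref{sec:loc} we build the local theory. The use of sheafified $K$-theory for characteristic classes goes back to Gillet \cite{Gi}, and sheaves of spectra made from bundles with metrics are used by Bunke and Tamme \cite{BT}. The new ingredient is a softness property (Proposition \ref{prop:soft}).

\section{Determinant functors and the structure of $\KA(X)$}\label{sec:KA}

In this section $X$ is connected. It is either a smooth complex variety, with algebraic bundles and morphisms, or a complex manifold, with holomorphic ones. An \emph{isometry} is an isomorphism in the chosen category that preserves the metrics. A short exact sequence is \emph{orthogonally split} if it is isometric to the standard sequence of an orthogonal direct sum.

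We write $K_i(X)$ for the $K$-groups of the exact category of vector bundles, and $\tau(u)\in K_1(X)$ for the class of an automorphism $u$. The rule $z\cdot[E]=\tau(z\Id_E)$ defines a bilinear map $\CC^*\times K_0(X)\to K_1(X)$. For a subgroup $G\subset\CC^*$, let $G\cdot K_0(X)$ be the subgroup generated by the products with $z\in G$. We put
\[
Q(X)=K_1(X)/U(1)\cdot K_0(X).
\]

By \cite[Cor.~2.29, Thm.~2.32, Rem.~2.33]{BFL}, the abelian group $\KA(X)$ is generated by the classes of bounded acyclic complexes of hermitian bundles, with the following defining relations.
\begin{itemize}
\item[(R1)] A complex $\ov E\xrightarrow{\Id}\ov E$, placed in any two consecutive degrees, has class zero.
\item[(R2)] The class is additive in short exact sequences of acyclic complexes that are orthogonally split in each degree.
\end{itemize}
A shift changes the sign of the class. For a bounded double complex with acyclic rows and columns, the alternating sums of the classes of the rows and of the columns agree \cite[Thm.~2.27, Cor.~2.29]{BFL}.

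We view a short exact sequence $\varepsilon$ of hermitian bundles as a complex with middle term in degree zero. An isomorphism $u$ is viewed as a sequence with zero third term, so $[u]=[\ocone(u)]$. A commutative $3\times3$ diagram with exact rows $\varepsilon',\varepsilon,\varepsilon''$ and exact columns $\eta',\eta,\eta''$ gives
\begin{equation}\label{eq:nine}
[\varepsilon']-[\varepsilon]+[\varepsilon'']=[\eta']-[\eta]+[\eta''].
\end{equation}

\begin{lemma}\label{lem:splice}
Let $\ov E$ be an acyclic complex. Choose metrics on its bundles of cycles $Z^i$, and let $\varepsilon_i$ be the sequence $\ov Z^i\to\ov E^i\to\ov Z^{i+1}$. Then $[\ov E]=\sum(-1)^i[\varepsilon_i]$. In particular, every element of $\KA(X)$ is a difference $[\varepsilon]-[\varepsilon']$ of classes of short exact sequences.
\end{lemma}

\begin{proof}
Put $Z=Z^{i+1}$. Cut $E$ into $E'=(\cdots\to E^i\to Z)$ and $E''=(Z\to E^{i+1}\to\cdots)$, and let $P=(Z\xrightarrow{\Id}Z)$, in degrees $i$ and $i+1$. The natural maps, with one sign changed, form an exact sequence
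\[
0\to E'\to E\oplus P\to E''\to0.
\]
In degrees $i$ and $i+1$ it reads $E^i\to E^i\oplus Z\to Z$ and $Z\to E^{i+1}\oplus Z\to E^{i+1}$. Each of these is an orthogonally split extension of two complexes isometric to those of (R1). In the other degrees the sequence is itself as in (R1). The rule for double complexes gives $[\ov E]=[\ov E']+[\ov E'']$, and we conclude by induction on the length. The last assertion follows by taking orthogonal sums.
\end{proof}

\begin{definition}
Let $A$ be an abelian group. An \emph{$A$-valued determinant} is a functor $D$ from vector bundles and isomorphisms to $A$-torsors, together with a map
\[
m_\varepsilon\colon D(E')\times D(E'')\to D(E)
\]
for each short exact sequence $\varepsilon\colon E'\to E\to E''$. These maps must be equivariant in each variable, natural for isomorphisms of sequences, associative for two-step filtrations, and commutative for direct sums.

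A \emph{metrization} of $D$ is a choice of a point $e(\ov E)\in D(E)$ for each hermitian bundle, invariant under isometries, such that the element
\[
\delta(\varepsilon)=e(\ov E)-m_\varepsilon(e(\ov E'),e(\ov E''))\in A
\]
vanishes when $\varepsilon$ is orthogonally split.
\end{definition}

Thus $D$ is a determinant functor in the sense of \cite[\S4]{De}; see also \cite[\S1.2]{MTW}. We use three facts about such functors.

First, there is a universal one. It takes values in the Picard groupoid $V(X)$ of virtual bundles, which has $\pi_0=K_0(X)$ and $\pi_1=K_1(X)$. So $D$ induces a homomorphism $\rho_D\colon K_1(X)\to A$, and an automorphism in $V(X)$ of class $\kappa$ acts on the corresponding torsor as translation by $\rho_D(\kappa)$.

Second, in a $3\times3$ diagram, the two ways of mapping the torsors at the four corners to the central one agree. Hence $\delta$ satisfies \eqref{eq:nine}.

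Third, $D$ extends, in an essentially unique way, to bounded complexes and quasi-isomorphisms \cite{Kn}. The torsor $D(E)$ is the alternating sum of the $D(E^i)$. For acyclic $E$ it is trivialized by the maps $m_{\varepsilon_i}$. For a quasi-isomorphism $f\colon E\to F$, the map $D(f)$ comes from the trivialization of $D(\mathrm{cone}(f))=D(F)-D(E)$. For a hermitian complex we put $e(\ov E)=\sum(-1)^ie(\ov E^i)$.

\begin{proposition}\label{prop:universal}
\begin{enumerate}
\item There is a metrized $\KA(X)$-valued determinant $T$ with $\delta(\varepsilon)=[\varepsilon]$. We write $\rho=\rho_T$.
\item For every metrized $A$-valued determinant $D$ there is a unique homomorphism $r\colon\KA(X)\to A$ with $r[\varepsilon]=\delta(\varepsilon)$. It satisfies $\rho_D=r\circ\rho$.
\item For every quasi-isomorphism $f\colon\ov E\to\ov F$ of bounded hermitian complexes,
\[
e(\ov F)-D(f)e(\ov E)=r[\ocone(f)].
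\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) For an isomorphism of sequences $(u',u,u'')\colon\varepsilon'\to\varepsilon$, relation \eqref{eq:nine} gives
\begin{equation}\label{eq:iso}
[\varepsilon']-[\varepsilon]=[u']-[u]+[u''].
\end{equation}
In particular $[vu]=[v]+[u]$ for composable isomorphisms. We can therefore define $T(E)$ as the torsor with a point $e(E,h)$ for each metric $h$, subject to
\[
e(E,h')-e(E,h)=[\Id\colon(E,h)\to(E,h')].
\]
For $u\colon\ov E\to\ov F$ set $T(u)e(\ov E)=e(\ov F)-[u]$, and set $m_\varepsilon(e(\ov E'),e(\ov E''))=e(\ov E)-[\varepsilon]$. By \eqref{eq:iso}, $m_\varepsilon$ is natural and independent of the metrics. Associativity for $E_1\subset E_2\subset E_3$ is relation \eqref{eq:nine} for the rows
\[
E_1\to E_1\to0,\qquad E_2\to E_3\to E_3/E_2,\qquad E_2/E_1\to E_3/E_1\to E_3/E_2.
\]
Commutativity holds because both sequences of an orthogonal sum have class zero.

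(ii) Uniqueness follows from Lemma \ref{lem:splice}. For the existence, put $r(\ov E)=\sum(-1)^i\delta(\varepsilon_i)$. Each point $e(\ov Z^i)$ occurs twice with opposite signs, so the metrics on the cycles do not matter. Relation (R1) is clear. In the situation of (R2), the cycles form short exact sequences $\zeta_i$, and \eqref{eq:nine} for $\delta$ gives
\[
\delta(\varepsilon_i')-\delta(\varepsilon_i)+\delta(\varepsilon_i'')=\delta(\zeta_i)+\delta(\zeta_{i+1}).
\]
The alternating sum of the right hand sides is zero, so $r$ is well defined. The maps $e(\ov E)+a\mapsto e(\ov E)+r(a)$ form an $r$-equivariant morphism of determinants $T\to D$. Hence $\rho_D=r\circ\rho$.

(iii) For acyclic $\ov C$, the point $e(\ov C)$ differs from the trivialization of $D(C)$ by $\sum(-1)^i\delta(\varepsilon_i)=r[\ov C]$. Take $\ov C=\ocone(f)$.
\end{proof}

A non-zero hermitian bundle is \emph{irreducible} if it is not isometric to an orthogonal sum of two non-zero bundles. Let $\Irr(X)$ be a set of representatives of their isometry classes. The next lemma is a form of the classical holonomy decomposition.

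\begin{lemma}\label{lem:KS}
Every hermitian bundle is isometric to a finite orthogonal sum $\bigoplus_{S\in\Irr(X)}S^{n_S}$, and the multiplicities $n_S$ are unique. The isometry group of this sum is $\prod U(n_S)$.
\end{lemma}

\begin{proof}
Existence follows by induction on the rank. Let $P(\ov E,\ov F)$ be the vector space of morphisms $u$ whose adjoint $u^*$ is also a morphism. It is additive in both variables and contains the isometries.

Let $S$ be irreducible and let $u\in P(S,S)$ be self-adjoint. The coefficients of its characteristic polynomial are real holomorphic functions, hence constants. So its spectral projections are polynomials in $u$. They split $S$ orthogonally, and therefore $u$ is a scalar. Since $P(S,S)$ is spanned by self-adjoint elements, it equals $\CC$. If $S'$ is irreducible and $u\in P(S,S')$, then $u^*u$ and $uu^*$ are scalars, so $u$ is zero or a multiple of an isometry. It follows that $n_S=\dim P(S,\ov E)$ and $P(\ov E,\ov E)=\prod M_{n_S}(\CC)$.
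\end{proof}

Each hermitian bundle thus has a class $\langle\ov E\rangle=\sum n_SS$ in the free abelian group $\ZZ[\Irr(X)]$.

\begin{theorem}\label{thm:structure}
The rule $\nu[\ov E]=\sum(-1)^i\langle\ov E^i\rangle$ defines an exact sequence
\[
0\longrightarrow Q(X)\overset{\rho}{\longrightarrow}\KA(X)\overset{\nu}{\longrightarrow}\ZZ[\Irr(X)]\longrightarrow K_0(X)\longrightarrow0.
\]
Hence $\KA(X)$ is the direct sum of $Q(X)$ and a free abelian group. If $\dim X>0$, the rank of this free group is the cardinality of the continuum.
\end{theorem}

\begin{proof}
The constant determinant $D(E)=\ZZ[\Irr(X)]$ has $\rho_D=0$ and is metrized by $e(\ov E)=\langle\ov E\rangle$. By Proposition \ref{prop:universal}, $\nu$ is well defined and $\nu\circ\rho=0$. Isometries act trivially on $T(E)$, so $\rho$ factors through $Q(X)$. The image of $\nu$ is generated by the elements $\langle\ov E\rangle-\langle\ov E'\rangle-\langle\ov E''\rangle$ attached to short exact sequences. These include the changes of metric, so the cokernel of $\nu$ is $K_0(X)$.

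We next show that $\ker\nu\subset\im\rho$. Let $a=[\varepsilon]-[\varepsilon']$ lie in $\ker\nu$, where $\varepsilon\colon\ov E'\to\ov E\to\ov E''$ and $\varepsilon'\colon\ov F'\to\ov F\to\ov F''$. By Lemma \ref{lem:KS} there is an isometry
\[
w\colon\ov E\oplus\ov F'\oplus\ov F''\longrightarrow\ov E'\oplus\ov E''\oplus\ov F.
\]
Let $\kappa\in K_1(X)$ be the class of the following automorphism in $V(X)$:
\begin{multline*}
[E']+[E'']+[F']+[F'']\xrightarrow{\ \varepsilon\ }[E]+[F']+[F'']\\
\xrightarrow{\ w\ }[E']+[E'']+[F]\xrightarrow{\varepsilon'^{-1}}[E']+[E'']+[F']+[F''].
\end{multline*}
Apply $T$, and use the sums of the points $e$ as origins. The three arrows become the translations by $-[\varepsilon]$, $0$ and $[\varepsilon']$. Thus $a=-\rho(\kappa)$.

To prove injectivity we construct a retraction. Push $V(X)$ out along $K_1(X)\to Q(X)$. The symmetry of $[E]+[E]$ has the class of the exchange of the factors of $E\oplus E$. This exchange is conjugate to $\mathrm{diag}(1,-1)$, so its class is $(-1)\cdot[E]$, which vanishes in $Q(X)$. The class of the symmetry is additive in the object, so the push-out is strictly commutative. By \cite[\S1.4]{SGA} it comes from a two-term complex of abelian groups, and such a complex is isomorphic in the derived category to the sum of its cohomology groups. Projecting to $Q(X)$, we get a $Q(X)$-valued determinant $D$ for which $\rho_D$ is the quotient map.

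Choose any point $e(S)\in D(S)$ for each $S\in\Irr(X)$. Given $\ov E$, choose an isometry $\bigoplus S^{n_S}\to\ov E$, and let $e(\ov E)$ be the image of $\sum n_Se(S)$. Two such isometries differ by some $(u_S)\in\prod U(n_S)$. Its class $\sum\det(u_S)\cdot[S]$ vanishes in $Q(X)$, so $e(\ov E)$ is well defined. By construction it is invariant under isometries and additive in orthogonal sums. Proposition \ref{prop:universal} now gives $r\colon\KA(X)\to Q(X)$ such that $r\circ\rho$ is the quotient map.

Finally, $\im\nu$ is free because it is a subgroup of a free abelian group. The set $\Irr(X)$ has at most the cardinality of the continuum. If $\dim X>0$, the metrics on $\cO_X$ give continuum many curvature forms, hence continuum many irreducible bundles with the same class in $K_0(X)$.
\end{proof}

When $X$ is algebraic, the universal determinant extends to the isomorphisms of $\Db(X)$ \cite{Kn,MTW}. So an automorphism $f$ in $\Db(X)$ has a class $\tau(f)\in K_1(X)$.

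\begin{corollary}\label{cor:tight}
Let $X$ be algebraic and let $f$ be an automorphism of an object of $\Db(X)$. Then $\mathfrak t_f$ is the translation by $\rho(\tau(f))$. In particular, $f$ is tight if and only if $\tau(f)\in U(1)\cdot K_0(X)$.
\end{corollary}

\begin{proof}
Write $f=ba^{-1}$, with quasi-isomorphisms $a,b\colon\ov E'\to\ov E$. By \cite[(3.15), (3.28)]{BFL}, $\mathfrak t_f$ is the translation by $[\ocone(a)]-[\ocone(b)]$. By Proposition \ref{prop:universal}~(iii), so is $T(b)T(a)^{-1}$, which is the translation by $\rho(\tau(f))$. Now apply Theorem \ref{thm:structure}.
\end{proof}

We normalize Bott-Chern classes as follows. Put $dd^c=\frac{i}{2\pi}\partial\bar\partial$ and
\[
\wt A(X)=\bigoplus_pA^{p,p}(X)/(\im\partial+\im\bar\partial).
\]
For an additive genus $\varphi$, given by a real power series, the Bott-Chern class $\wt\varphi\colon\KA(X)\to\wt A(X)$ is the unique homomorphism that commutes with inverse images and satisfies $dd^c\wt\varphi[\ov E]=\sum(-1)^i\varphi(\ov E^i)$ \cite[\S1.2]{GS}, \cite[Prop.~4.6]{BFL}. The usual formula for a constant rescaling of the metric reads
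\begin{equation}\label{eq:scaling}
\wt\ch(\rho(z\cdot\alpha))=\log|z|^2\,\ch(\alpha),\qquad z\in\CC^*,\ \alpha\in K_0(X).
\end{equation}
On a compact K\"ahler manifold, $\bigoplus H^{p,p}(X)$ embeds in $\wt A(X)$.

\section{Holonomy and algebraic equivalence}\label{sec:hol}

In this section $X$ is smooth, projective and connected. Let $B(X)$ be the space of cycles with rational coefficients modulo algebraic equivalence, and let $\Griff(X)$ be the kernel of $B(X)\to H^*(X,\QQ)$. Both are countable. The Chern character induces a map $\cl\colon K_0(X)\to B(X)$. We need two lemmas: the first produces relations in $Q(X)$ and the second limits them.

\begin{lemma}\label{lem:curve}
Let $p,q$ be points of a smooth connected projective curve $C$, and let $t>0$. Then $t\cdot([\cO_p]-[\cO_q])$ belongs to $U(1)\cdot K_0(C)$.
\end{lemma}

\begin{proof}
We may assume $p\ne q$. Choose a rational function $g$ with a zero at $p$ and a pole at $q$, and let $\Sigma$ be the support of its divisor. After multiplying $g$ by a small constant, all its critical values in $\CC^*$ lie in the open unit disc. Let $\gamma\colon[0,1]\to C$ be a smooth embedded arc on which $|g|=1$. Let $V$ be the complex dual of $H^0(C,\Omega^1(\Sigma))$, and let $c(s)\in V$ be integration along $\gamma|_{[0,s]}$.

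\emph{Claim.} The vectors $c(s)$ generate, as a group, the real hyperplane
\[
V_0=\{v\in V:\operatorname{Re}v(dg/g)=0\}.
\]

They clearly lie in $V_0$. Let $\omega=h\,dg/g$ be an element of $H^0(C,\Omega^1(\Sigma))$ whose real part vanishes along $\gamma$. The form $dg/g$ is imaginary and non-zero along $\gamma$, so $h$ is real there. The poles of $h$ are zeros of $dg/g$, so they lie in $\{|g|<1\}$. Let $P(g,Y)$ be the monic minimal polynomial of $h$ over $\CC(g)$. The coefficients of $P(z,Y)$ are then regular on $|z|\ge1$, including $\infty$.

The monic polynomial $P^*(z,Y)=\ov{P(1/\bar z,\bar Y)}$ satisfies $P^*(g,h)=0$ along $\gamma$, hence everywhere. So $P^*=P$, and the coefficients are regular on $|z|\le1$ too. They are therefore constant, and $h$ is a real constant. This shows that the derivatives $c'(s)$ span $V_0$ over $\RR$. Choose $s_i\in(0,1)$ such that the $c'(s_i)$ form a basis. The map $(t_i)\mapsto\sum c(t_i)$ is open near $(s_i)$. So the group generated by the $c(s)$ is open in $V_0$, which proves the claim.

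Now choose a rational function $f_0$ with
\[
f_0(p)=t^{1/\ord_pg},\qquad f_0(q)=t^{-1/\ord_qg},
\]
and with value $1$ at the other points of $\Sigma$. Let $v\in V$ be integration along a chain in $C\setminus\Sigma$ with boundary $\dv f_0$. By Weil reciprocity,
\[
\operatorname{Re}v(dg/g)=\log|g(\dv f_0)|=\log|f_0(\dv g)|=0.
\]
By the claim, $v=\sum n_jc(s_j)$ for some integers $n_j$ and some $s_j$. Put $Z=\sum n_j(\gamma(s_j)-\gamma(0))$. Then $Z-\dv f_0$ bounds a chain in $C\setminus\Sigma$ on which every element of $H^0(C,\Omega^1(\Sigma))$ has integral zero. Abel's theorem for the modulus $\Sigma$ \cite[Ch.~V, no.~19]{Se} says that such a divisor is the divisor of a function $f_1$ equal to $1$ on $\Sigma$.

The function $f=f_0f_1$ has its divisor on $\gamma$ and agrees with $f_0$ on $\Sigma$. So the tame symbol $(f,g)_x$ equals $t$ at $p$, equals $t^{-1}$ at $q$, and has modulus one elsewhere. The localization sequence
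\[
K_2(\CC(C))\to\bigoplus_{x\in C}\CC^*\to K_1(C)
\]
gives $\sum_x(f,g)_x\cdot[\cO_x]=0$, and the lemma follows.
\end{proof}

Fix a countable algebraically closed field $k\subset\CC$ over which $X$ has a model $X_0$. Then $\Lambda=\log|k^*|$ is a countable $\QQ$-subspace of $\RR$.

\begin{lemma}\label{lem:spread}
If $\sum z_i\cdot\alpha_i=0$ in $K_1(X)$, then $\sum z_i\otimes\cl(\alpha_i)=0$ in $(\CC^*/k^*)\otimes_\ZZ B(X)$.
\end{lemma}

\begin{proof}
We use the standard spreading-out argument. Since $K$-theory commutes with filtered colimits, the $z_i$, the $\alpha_i$ and the relation are defined over a finitely generated extension $L\subset\CC$ of $k$. Let $S$ be a smooth projective $k$-variety with function field $L$. As $X_0\times S$ is regular, $\alpha_i$ extends to a class $\wt\alpha_i\in K_0(X_0\times S)$. Its fibres over the complex points of $S$ all have the same image in $B(X)$, and one of them is $\alpha_i$.

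Let $W$ be a prime divisor of $S$. Up to a universal sign, the boundary map $K_1(X_{0,L})\to K_0(X_{0,k(W)})$ sends $z_i\cdot\alpha_i$ to the restriction of $\ord_W(z_i)\wt\alpha_i$. So $\sum\ord_W(z_i)\wt\alpha_i$ vanishes over a dense open subset of $W$. Restricting to a point of that subset gives $\sum\ord_W(z_i)\cl(\alpha_i)=0$. This holds for all $W$. Since $L^*/k^*$ embeds in the group of divisors of $S$ and $B(X)$ is flat over $\ZZ$, the result follows.
\end{proof}

Let $f$ be an automorphism of an object $\cF$ of $\Db(X)$. The endomorphism algebra of each sheaf $\mathcal H^i(\cF)$ is finite dimensional. So this sheaf is the direct sum of the generalized eigensheaves $\mathcal H^i(\cF)_\lambda$ of $f$. We put
\[
\ell(f)=\sum_{i,\lambda}(-1)^i\log|\lambda|\otimes\cl(\mathcal H^i(\cF)_\lambda)\in\RR\otimes_\QQ B(X).
\]
Every element of $\RR\otimes_\QQ B(X)$ arises in this way, from a direct sum of homotheties of vector bundles.

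\begin{theorem}\label{thm:holonomy}
There is a homomorphism $\sigma\colon\RR\otimes_\QQ B(X)\to\KA(X)$ with $\sigma(s\otimes\cl(\alpha))=\rho(e^s\cdot\alpha)$. It has the following properties.
\begin{enumerate}
\item For every automorphism $f$ in $\Db(X)$, the parallel transport $\mathfrak t_f$ is the translation by $\sigma(\ell(f))$.
\item The kernel of $\wt\ch\circ\sigma$ is $\RR\otimes_\QQ\Griff(X)$.
\item The kernel of $\sigma$ is contained in the countable group $\Lambda\otimes_\QQ\Griff(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The Chern character identifies $K_0\otimes\QQ$ with the rational Chow ring, compatibly with inverse images. So $K_0(X)\otimes\QQ\to B(X)$ is onto. Its kernel is spanned by the differences $\beta_p-\beta_q$ of two fibres of a class $\beta\in K_0(X\times C)$, with $C$ a smooth connected projective curve. The correspondence $y\mapsto\mathrm{pr}_{X*}(\beta\cdot\mathrm{pr}_C^*y)$ commutes with products by $\CC^*$ and sends $[\cO_p]$ to $\beta_p$. By Lemma \ref{lem:curve}, $e^s\cdot(\beta_p-\beta_q)$ lies in $U(1)\cdot K_0(X)$. Thus $\sigma$ is well defined.

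To prove (i), identify $K_1(X)$ with $K_1$ of coherent sheaves. The class $\tau$ is additive for the truncations of $\cF$ and for $f$-stable filtrations of sheaves. The sheaf $\mathcal H^i(\cF)_\lambda$ has a filtration on whose quotients $f$ acts as $\lambda$. Hence
\[
\tau(f)=\sum_{i,\lambda}(-1)^i\,\lambda\cdot[\mathcal H^i(\cF)_\lambda].
\]
In $Q(X)$ we may replace $\lambda$ by $|\lambda|$, and Corollary \ref{cor:tight} gives (i). Statement (ii) follows from \eqref{eq:scaling}.

Let $x=\sum s_j\otimes\cl(\alpha_j)$ lie in $\ker\sigma$. By Theorem \ref{thm:structure} there is a relation $\sum e^{s_j}\cdot\alpha_j+\sum u_i\cdot\beta_i=0$ in $K_1(X)$, with $|u_i|=1$. Apply Lemma \ref{lem:spread}, and then the map $\log|\cdot|\colon\CC^*/k^*\to\RR/\Lambda$. We obtain $x\in\Lambda\otimes B(X)$. Together with (ii), this proves (iii).
\end{proof}

We do not know whether $\sigma$ is injective when $\Griff(X)\neq0$. The following criteria do not depend on this.

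\begin{corollary}\label{cor:griffiths}
\begin{enumerate}
\item All the homotheties of an object $\cF$ are tight if and only if $\cl(\cF)=0$.
\item Every automorphism $f$ in $\Db(X)$ with $\wt\ch(f)=0$ is tight if and only if $\Griff(X)=0$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $\ell(z\Id_\cF)=\log|z|\otimes\cl(\cF)$. If $s\notin\Lambda$ and $0\ne b\in B(X)$, then $s\otimes b\notin\Lambda\otimes B(X)$, so $\sigma(s\otimes b)\neq0$. Both statements now follow from Theorem \ref{thm:holonomy}.
\end{proof}

For instance, $\Griff(X)\ne0$ for a very general quintic threefold \cite{Gr}. On such a variety, rescaling the metrics of a complex by a constant can change its hermitian structure while all the Bott-Chern classes of the change vanish.

\begin{corollary}\label{cor:low}
Let $\Phi$ be the free abelian group whose rank is the cardinality of the continuum.
\begin{enumerate}
\item If $X$ is a curve, then $\KA(X)\cong\RR^2\oplus\Phi$.
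\item If $X$ is a surface with Picard number $n$, then
\[
\KA(X)\cong\RR^{n+2}\oplus H^1_{\mathrm{ind}}(X,\mathcal K_2)\oplus\Phi,
\]
where $H^1_{\mathrm{ind}}(X,\mathcal K_2)$ is the cokernel of $\CC^*\otimes\mathrm{Pic}(X)\to H^1(X,\mathcal K_2)$. The torsion subgroup of $\KA(X)$ is isomorphic to $\mathrm{Br}(X)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\Griff(X)=0$, and $B(X)$ has dimension $2$, respectively $n+2$. So $\sigma$ is injective. Its image is divisible, hence a direct summand of $Q(X)$, with quotient $K_1(X)/\CC^*\cdot K_0(X)$.

For a curve this quotient is zero by the localization sequence. For a surface we use the coniveau spectral sequence \cite[\S7]{Qu}. It filters $K_1(X)$ with three graded pieces: $\CC^*\cdot[\cO_X]$, then $H^1(X,\mathcal K_2)$, then the subgroup generated by the classes $z\cdot[\cO_x]$ of points. The group $K_0(X)$ is generated by the structure sheaves of $X$, of curves and of points. So the quotient is $H^1_{\mathrm{ind}}(X,\mathcal K_2)$. Its torsion is isomorphic to $\mathrm{Br}(X)$ by Kahn's theorem \cite[Thm.~1]{Ka}.
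\end{proof}

\section{Two obstructions on non-algebraic manifolds}\label{sec:no}

From now on $X$ is a complex manifold, and $\Db(X)$ is the derived category of complexes of $\cO_X$-modules with bounded coherent cohomology. Inverse images are derived. The following definition retains only a small part of the properties established in \cite{BFL}.

\begin{definition}
A \emph{$\KA$-theory} on $X$ is a functor from the isomorphisms of $\Db(X)$ to $\KA(X)$-torsors with the following property. Write $\hol(f)\in\KA(X)$ for the translation induced by an automorphism $f$. Then $\hol(f)=-[\ocone(f)]$ whenever $f$ is a quasi-isomorphism from a bounded hermitian complex to itself.

The theory is \emph{additive} if, for each $z\in\CC^*$, the function $\cF\mapsto\hol(z\Id_\cF)$ is additive in distinguished triangles.
\end{definition}

By GAGA and \cite[Thms.~3.13, 3.33]{BFL}, projective manifolds carry additive $\KA$-theories that commute with inverse images.

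\begin{theorem}\label{thm:shell}
There is no $\KA$-theory on $X=\{z\in\CC^3:1<\max|z_i|<2\}$.
\end{theorem}

\begin{proof}
Let $\Delta$ be the polydisc of radius $2$. By Siu's extension theorem for ring domains of dimension at least three \cite{Si}, every vector bundle $E$ on $X$ is the restriction of a coherent sheaf $\wt E$ on $\Delta$. Passing to the double dual, we take $\wt E$ reflexive.

On the polydisc of radius $3/2$, a reflexive sheaf is the kernel of a map $\cO^a\to\cO^b$, as one sees by dualizing a presentation of its dual. By Hartogs' theorem, its sections over $X$ extend uniquely to $\Delta$. Applied to $\mathcal Hom(\wt E,\wt F)$, this shows that $E\mapsto\wt E$ is an additive functor.

If $E$ is an acyclic complex, the cohomology of $\wt E$ has compact support, which is therefore finite. Put
\[
\ind(\ov E)=\sum_i(-1)^i\dim_\CC\mathcal H^i(\wt E)_0,
\]
where the stalks are taken at the origin. An additive functor preserves split exact sequences, so $\ind$ respects (R1) and (R2). It defines a homomorphism $\ind\colon\KA(X)\to\ZZ$.

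Suppose that a $\KA$-theory exists. The Koszul complex of $(z_1,z_2)$ resolves $\cO_A$, where $A$ is the annulus $X\cap\{z_1=z_2=0\}$. For $|a|\le1$, multiplication by $z_3-a$ is a quasi-isomorphism of this complex. Its cone is the Koszul complex of $(z_1,z_2,z_3-a)$, whose index is $1$ for $a=0$ and $0$ for $a=1/2$. So the automorphism
\[
u=\frac{z_3-1/2}{z_3}=1-\frac1{2z_3}
\]
of $\cO_A$ has $\ind(\hol(u))=1$. But $u$ has a holomorphic square root $v$ on $A$. Hence $1=2\ind(\hol(v))$, which is impossible.
\end{proof}

A complex torus of dimension three is \emph{generic} if it has no non-trivial subtori and no non-zero integral Hodge classes of degree $2$ or $4$. A very general torus is generic. On a generic torus every holomorphic vector bundle has a compatible flat connection \cite[Thm.~1.3]{Ve}.

\begin{theorem}\label{thm:torus}
Let $X$ be a generic torus of dimension three, and let $\pi\colon Y\to X$ be the blow-up of a point $x$. There do not exist additive $\KA$-theories on $X$ and $Y$ such that $\hol(\pi^*f)=\pi^*\hol(f)$ for all automorphisms $f$.
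\end{theorem}

\begin{proof}
As $\pi_1(X)$ is abelian, every vector bundle on $X$ is an iterated extension of flat line bundles. A non-zero map between two flat line bundles is an isomorphism. So the vector bundles form an abelian category of finite length, whose simple objects are the flat line bundles $L$. By d\'evissage \cite[\S5]{Qu}, $K_1(X)$ is generated by the classes $z\cdot[L]$.

Suppose that the theories exist, and put $a(s)=\hol(e^s\Id_{\cO_x})$. This is a homomorphism $\RR\to\KA(X)$. Since $\RR$ is divisible and $\ZZ[\Irr(X)]$ is free, $\nu(a(s))=0$. By Theorem \ref{thm:structure}, $a(s)$ lies in $\rho(K_1(X))$. By \eqref{eq:scaling}, $\wt\ch(a(s))$ has no component of positive degree, and the same holds for $\wt\ch(\pi^*a(s))$.

The cohomology sheaves of $\pi^*\cO_x$ are iterated extensions of coherent sheaves on the exceptional plane $P$. The sheaves $\cO_P(j)$ generate $K_0(P)$, and $\cO_P(j)$ is resolved by $\cO_Y(-(j+1)P)\to\cO_Y(-jP)$. So the class of $\pi^*\cO_x$ in $K_0(\Db(Y))$ is the image of a class $\beta\in K_0(Y)$ of rank zero. By additivity, $\pi^*a(s)=\rho(e^s\cdot\beta)$. Hence $\wt\ch(\pi^*a(s))=2s\ch(\beta)$.

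By the projection formula, $\chi(Y,\beta)=\chi(X,\cO_x)=1$. The Hirzebruch-Riemann-Roch theorem then shows that $\ch(\beta)$ is non-zero in cohomology. Since $\beta$ has rank zero and $Y$ is K\"ahler, this is a contradiction.
\end{proof}

\section{Hermitian structures and Bott-Chern classes on all complex manifolds}\label{sec:loc}

Manifolds are Hausdorff, second countable and of finite dimension. We use sheaves of spectra, and all limits and colimits are homotopy limits and colimits. We need the following standard facts about sheaves of spectra on a manifold \cite[\S\S7.2--7.3]{HTT}, \cite[\S5.5.5]{HA}, \cite{Vol}.
\begin{itemize}
\item[--] Equivalences are detected on stalks.
\item[--] The functor $\Gamma_c(U,-)$ preserves colimits, and there is a convergent spectral sequence $H^p_c(U,\pi_q\cS)\Rightarrow\pi_{q-p}\Gamma_c(U,\cS)$.
\item[--] For an open immersion $j\colon V\to X$ with closed complement $i$, there is a fibre sequence $j_!j^*\cS\to\cS\to i_*i^*\cS$. Moreover $\Gamma_c(U,j_!-)=\Gamma_c(U\cap V,-)$.
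\end{itemize}

For $U\subset X$ open, let $M(U)$ be the groupoid of holomorphic vector bundles, and let $\ov M(U)$ be the groupoid of hermitian holomorphic bundles and isometries. Both are symmetric monoidal under direct sum. Their group completions are connective spectra $K^\oplus(U)$ and $K^\perp(U)$. Let $K(U)$ be the connective $K$-theory spectrum of the stable $\infty$-category $\Db(U)$. There are natural maps $K^\perp\to K^\oplus\to K$. We denote their sheafifications by $\cK^\perp\to\cK^\oplus\to\cK$.

\begin{definition}
Let $\cR$ be the fibre of $\cK^\perp\to\cK$, and put $\KL(X)=\pi_0\cR(X)$. An object $\cF$ of $\Db(X)$ defines a point of $\Omega^\infty\cK(X)$. A \emph{local hermitian structure} on $\cF$ is a connected component of the fibre of
\[
\Omega^\infty\cK^\perp(X)\longrightarrow\Omega^\infty\cK(X)
\]
over this point. We write $H(\cF)$ for the set of these structures.
\end{definition}

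Informally, a local hermitian structure is a coherent system of local presentations of $\cF$ by virtual hermitian bundles. The obstruction to its existence lies in $\pi_{-1}\cR(X)$, and we shall prove that this group vanishes.

\begin{definition}
A sheaf of spectra $\cS$ on $X$ is \emph{soft} if $\Gamma_c(U,\cS)$ is connective for every open set $U$.
\end{definition}

Softness is preserved by colimits, by restriction to open sets and by extension by zero.

\begin{lemma}\label{lem:soft}
Let $\cS$ be soft.
\begin{enumerate}
\item The spectrum $\cS(X)$ is connective.
\item Let $W$ be an open neighbourhood of a closed set $Z$. Every element of $\pi_0\cS(W)$ agrees, on a smaller neighbourhood of $Z$, with an element of $\pi_0\cS(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $C$ compact, $\Gamma(C,\cS|_C)$ is the cofibre of $\Gamma_c(X\setminus C,\cS)\to\Gamma_c(X,\cS)$. So it is connective, and its $\pi_0$ is a quotient of $\pi_0\Gamma_c(X,\cS)$. A compact exhaustion of $X$ thus presents $\cS(X)$ as the limit of a tower of connective spectra whose transition maps are onto on $\pi_0$. The Milnor sequence gives (i).

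For (ii), choose a closed neighbourhood $Z'\subset W$ of $Z$, and let $j$ be the inclusion of its complement. By (i), applied to $j_!j^*\cS$, the map $\pi_0\cS(X)\to\pi_0\Gamma(Z',\cS|_{Z'})$ is onto. A lift of the restriction of the given element agrees with it on the interior of $Z'$.
\end{proof}

\begin{proposition}\label{prop:soft}
The sheaf $\cR$ is soft on every complex manifold.
\end{proposition}

\begin{proof}
We start with a simpler sheaf. Let $E_1,\dots,E_m$ be vector bundles on an open set $V$. Let $S$ be the sheaf of sets of $m$-tuples of metrics on them, pointed by a global section $h_0$. The fibre of the map of sheaves of spectra $\Sigma^\infty_+S\to\Sigma^\infty_+\ast$ is equivalent to $\Sigma^\infty(S,h_0)$. We claim that it is soft on $V$.

For a smooth function $\eta\colon V\to[0,1]$, the rule
\[
h\longmapsto\eta h+(1-\eta)h_0
\]
is a pointed endomorphism of $S$. It induces an endomorphism of each homotopy sheaf of $\Sigma^\infty(S,h_0)$. This endomorphism is the identity on the interior of $\{\eta=1\}$ and is zero outside the support of $\eta$. Now take a section of a homotopy sheaf on a neighbourhood of a closed set. Choose $\eta$ supported in this neighbourhood and equal to $1$ near the closed set. The image of the section extends by zero to $V$. So the homotopy sheaves are soft in the classical sense, and they have no higher compactly supported cohomology on any open set. They also vanish in negative degrees. The spectral sequence proves the claim.

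Next, the map $\cK^\oplus\to\cK$ is an equivalence. Indeed, the objects of $\Db(U)$ are perfect, so the colimit of the categories $\Db(U)$ over the neighbourhoods of a point $x$ is the category of perfect complexes over $\cO_{X,x}$. Both stalks are therefore the $K$-theory of this local ring. Thus $\cR$ is the sheafification of the fibre of $K^\perp\to K^\oplus$.

Let $\mathsf F(Z)=\coprod_n(Z^n)_{h\Sigma_n}$ be the free $E_\infty$-monoid on a space $Z$. If $Z$ is a groupoid, this is the groupoid of finite families of its objects. Every $E_\infty$-monoid $N$ is the colimit of its bar resolution $\mathsf F^{\bullet+1}N$. Group completion is a left adjoint, and it sends $\mathsf F(Z)$ to $\Sigma_+^\infty Z$. So the group completion of $N$ is, naturally in $N$, the colimit of a simplicial spectrum with terms $\Sigma^\infty_+\mathsf F^qN$. Fibres of spectra commute with colimits. It is therefore enough to prove that the sheafified fibre of
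\[
\Sigma^\infty_+\mathsf F^q\ov M\longrightarrow\Sigma^\infty_+\mathsf F^qM
\]
is soft for each $q\ge0$.

Write the presheaf $\mathsf F^qM$ as the colimit of the representable presheaves $V\to\mathsf F^qM$ over it, with $V\subset X$ open. Colimits of presheaves of spaces are stable under base change, so $\mathsf F^q\ov M$ is the colimit of the fibre products $V\times_{\mathsf F^qM}\mathsf F^q\ov M$. A section of $\mathsf F^qM$ over $V$ is an iterated finite family of bundles $E_1,\dots,E_m$ on $V$. The corresponding fibre product is the presheaf $S$ of tuples of metrics on them, extended by the empty set to the open sets not contained in $V$. Hence the sheaf in question is a colimit of sheaves $j_!\Sigma^\infty(S,h_0)$. These are soft by the claim.
\end{proof}

\begin{theorem}\label{thm:local}
Let $X$ be a complex manifold.
\begin{enumerate}
\item For every object $\cF$ of $\Db(X)$, the set $H(\cF)$ is non-empty and is a torsor under $\KL(X)$. Moreover $H(0)=\KL(X)$.
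\item Every isomorphism $f\colon\cF\to\mathcal G$ induces an isomorphism of torsors $\mathfrak t_f\colon H(\cF)\to H(\mathcal G)$, and $\mathfrak t_{g\circ f}=\mathfrak t_g\circ\mathfrak t_f$.
\item Every distinguished triangle $\cF\to\mathcal G\to\mathcal C\to\cF[1]$ induces a map
\[
m\colon H(\cF)\times H(\mathcal C)\to H(\mathcal G),
\]
equivariant in each variable and natural for isomorphisms of triangles. In particular, structures on $\cF$ and $\mathcal G$ determine one on the cone $\mathcal C$.
\item These constructions commute with inverse images by holomorphic maps.
\item Let $X$ be connected. Every bounded hermitian complex $\ov E$ has a natural structure $e(\ov E)\in H(E)$. There is a natural homomorphism $r\colon\KA(X)\to\KL(X)$ such that
\[
e(\ov F)-\mathfrak t_f\,e(\ov E)=r[\ocone(f)]
\]
for every quasi-isomorphism $f\colon\ov E\to\ov F$. If $X$ and $\cF$ are algebraic, $H(\cF^{\mathrm{an}})$ is obtained from the torsor of \cite{BFL} by changing the structure group along $r$.
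\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition \ref{prop:soft} and Lemma \ref{lem:soft}, $\cR(X)$ is connective. So $\pi_0\cK^\perp(X)\to\pi_0\cK(X)$ is onto, and (i) follows. An isomorphism in $\Db(X)$ defines a homotopy class of paths in $\Omega^\infty\cK(X)$, compatibly with composition. Transport along these paths gives (ii).

For (iii), lift the triangle to a cofibre sequence. This gives a path from $[\cF]+[\mathcal C]$ to $[\mathcal G]$ in $\Omega^\infty K(X)$. We define $m$ as addition followed by transport along this path. Write $v\colon\mathcal G\to\mathcal C$ and $w\colon\mathcal C\to\cF[1]$ for the maps of the triangle. Two lifts differ by an automorphism $\alpha$ of $\mathcal C$ with $\alpha v=v$ and $w\alpha=w$. The first equality gives $\alpha-1=bw$ for some $b$, and the second then gives $(\alpha-1)^2=bw(\alpha-1)=0$.

By additivity for the truncations, the class of $\alpha$ in $\pi_1K(X)$ is the alternating sum of the classes of the $\mathcal H^i(\alpha)$. Each $\mathcal H^i(\alpha)$ is the identity on the kernel of $\mathcal H^i(\alpha)-1$ and on the quotient by this kernel, so its class is zero. Thus $m$ does not depend on the lift. It is natural because lifts can be transported along isomorphisms of triangles.

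The objects of $\Db(X)$ have bounded Tor amplitude, so inverse images preserve $\Db$. The map $K^\perp\to K$ is natural for holomorphic maps, and hence so is its sheafification. This proves (iv).

The functor $H$ is induced by the map of spectra
\[
K(X)\to\cK(X)\to\Sigma\cR(X)\to\tau_{\le1}\Sigma\cR(X).
\]
The last spectrum corresponds to the Picard groupoid of $\KL(X)$-torsors. So $H$ is a determinant functor on bounded complexes of bundles, and it is the extension of its restriction to bundles. That restriction is metrized by the symmetric monoidal map $\ov M(X)\to\Omega^\infty\cK^\perp(X)$. Proposition \ref{prop:universal} now gives $r$ and the formula in (v).

If $X$ is algebraic, the same argument applies to algebraic bundles. By that formula, two metrics on $\cF$ that fit tight in the sense of \cite[Def.~3.8]{BFL} have the same image in $H(\cF^{\mathrm{an}})$. The resulting map of torsors is $r$-equivariant, which is the last assertion.
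\end{proof}

We turn to secondary classes. Let $\varphi$ be an additive genus. The form $\varphi(\ov E)$ is invariant under isometries and additive in orthogonal sums. It therefore defines a map from the zeroth homotopy sheaf of $\cK^\perp$ to the sheaf of sums of closed $(p,p)$-forms. So every local hermitian structure $\ov\cF$ and every $a\in\KL(X)$ has a global characteristic form, and
\[
\varphi(\ov\cF+a)=\varphi(\ov\cF)+\varphi(a).
\]
Softness allows us to apply the deformation argument of \cite[\S1.2]{GS} to these forms.

\begin{theorem}\label{thm:BC}
There is a unique family of homomorphisms $\wt\varphi\colon\KL(X)\to\wt A(X)$, one for each complex manifold, that commute with inverse images and satisfy $dd^c\wt\varphi(a)=\varphi(a)$. The composition $\wt\varphi\circ r$ is the classical Bott-Chern class.
\end{theorem}

\begin{proof}
Call $b\in\KL(X\times\PP^1)$ a \emph{deformation} of $a$ if it agrees with the inverse image of $a$ near $X\times\{0\}$ and vanishes near $X\times\{\infty\}$. Deformations exist by Lemma \ref{lem:soft}~(ii). Put $\lambda=\log|z|^2$, so that $dd^c\lambda=\delta_0-\delta_\infty$, and define
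\[
\wt\varphi(a)=\int_{\PP^1}\lambda\,\varphi(b)\in\wt A(X).
\]
Then $dd^c\wt\varphi(a)=\varphi(a)$.

We check that the choice of $b$ does not matter. The difference $b'$ of two deformations vanishes on an open neighbourhood $N$ of $X\times\{0,\infty\}$. On $X\times\PP^1\times\PP^1$, with second coordinate $w$, consider the open sets
\[
W_1=\{|w|<1\},\qquad W_2=(N\times\PP^1)\cup\{|w|>1\}.
\]
The inverse image of $b'$ vanishes on $W_1\cap W_2$. By the Mayer-Vietoris sequence, some element of $\pi_0\cR(W_1\cup W_2)$ restricts to this inverse image on $W_1$ and to zero on $W_2$. By Lemma \ref{lem:soft}~(ii), it agrees with a global element $c$ near the four divisors $z=0,\infty$ and $w=0,\infty$. The form $\omega=\varphi(c)$ restricts to $\varphi(b')$ on $w=0$, and to zero on the other three divisors.

With $\mu=\log|w|^2$, we have the identity of currents
\[
\lambda\,\partial\bar\partial\mu-\mu\,\partial\bar\partial\lambda=\partial(\lambda\,\bar\partial\mu)+\bar\partial(\mu\,\partial\lambda).
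\]
Multiply it by $\omega$, which is closed for $\partial$ and $\bar\partial$, and integrate over $\PP^1\times\PP^1$. The left hand side gives a non-zero constant times $\int_{\PP^1}\lambda\,\varphi(b')$. The right hand side gives an element of $\im\partial+\im\bar\partial$. So $\wt\varphi$ is well defined. Sums and inverse images of deformations are deformations, so $\wt\varphi$ is additive and commutes with inverse images.

Let $\psi$ be another family with the stated properties, and let the form $\theta$ represent $\psi(b)$. In $\wt A(X)$ we have
\[
\wt\varphi(a)=\int_{\PP^1}\lambda\,dd^c\theta=\theta|_{z=0}-\theta|_{z=\infty}=\psi(a).
\]
This proves uniqueness. Finally, $\wt\varphi\circ r$ has the two properties that characterize the classical Bott-Chern class.
\end{proof}

As in \cite[\S4]{BFL}, an isomorphism $f\colon\ov\cF\to\ov{\mathcal G}$ now has the Bott-Chern class $\wt\varphi(\ov{\mathcal G}-\mathfrak t_f\ov\cF)$, and a distinguished triangle has the class $\wt\varphi(m(\ov\cF,\ov{\mathcal C})-\ov{\mathcal G})$. These classes commute with inverse images. Their images under $dd^c$ are $\varphi(\ov{\mathcal G})-\varphi(\ov\cF)$ and $\varphi(\ov\cF)-\varphi(\ov{\mathcal G})+\varphi(\ov{\mathcal C})$, respectively.

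\end{document}
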